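\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\wt}{\widetilde}
\newcommand{\bb}{\mathfrak b}
\newcommand{\wm}{w_{\mathrm m}}
\newcommand{\Vm}{V_{\mathrm m}}

\title{The first colony at a hard-edge: a proof by orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

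\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertola and Lee that the finitely many
eigenvalues which settle at the hard-edge of a Hermitian matrix model are
distributed like those of a finite Laguerre-type model. No Riemann--Hilbert
problem is used. The scalar product that defines the orthogonal polynomials is a
sum of two forms, and one basis nearly diagonalizes both. The resulting formula
for the kernel includes the transitions between consecutive sizes of the colony,
and holds for any number of cuts.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider positive definite Hermitian matrices with the weight
$(\det M)^\alpha\e^{-\frac NT\operatorname{Tr}V(M)}\dd M$, where $\alpha>-1$.
Suppose that the spectral bands stay away from the {\bf hard-edge} $x=0$, but that
the effective potential vanishes there, to order $\nu=1/\gamma$. Lower the potential
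near the origin by about $2T\gamma\vk\ln N/N$. Then a finite number of eigenvalues
leave the bands and form a {\bf colony} at distance $\Oo(N^{-\gamma})$ from the
hard-edge.

The analogous phenomenon at an interior point, the birth of a cut, was predicted by
Eynard \cite{Ey} and established by Claeys \cite{Cl}, Mo \cite{Mo} and Bertola and
Lee \cite{BL1}; see \cite{BLM} for colonies of growing size. The hard-edge was
treated by Bertola and Lee in \cite{BL2}. They showed that the colony behaves like
the spectrum of a $K\times K$ positive matrix with the weight
$(\det M)^\alpha\e^{-\operatorname{Tr}\Vm(M)}\dd M$, where $K$ is the integer nearest
to $\vk$ and $\Vm$ is a monic polynomial of degree $\nu$. They also found the
transitional kernels at half-integer $\vk$, and located the roots of the orthogonal
polynomials. All these proofs rest on the steepest descent analysis of a matrix
Riemann--Hilbert problem \cite{DKMVZ}.

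We prove the results of \cite{BL2} on the kernel and the roots by a different
route. The squared norm of a polynomial is an integral over the bands plus an
integral over the colony. Choose an orthonormal basis for the first integral whose
$j$-th element vanishes to order $j$ at the origin. On the scale of the colony this
element looks like a multiple of $\zeta^j$, and consecutive multiples differ by a
factor of order $N^{-\gamma}$. Now replace the monomials by the orthogonal
polynomials $P_j$ of the small model, whose squared norms we call $\eta_j$. This
diagonalizes the second integral and, because the scales are separated, hardly
disturbs the first. So the rescaled kernel is
\begin{equation}\label{intro}
\sum_{j=0}^{K}\frac{s_j}{1+s_j}\,\frac{P_j(\zeta)P_j(\zeta')}{\eta_j}+\Oo(N^{-\gamma}),
\qquad s_j\asymp N^{\gamma(2\vk-2j-1)} ,
\end{equation}
where $s_j$ is the ratio of the two integrals on the $j$-th basis element. This is
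Theorem \ref{main}. The differences from \cite{BL2} are the following.
\begin{itemize}
\item There are no lenses, parametrices or Schlesinger transforms. The only analytic
input to \eqref{intro} is a pair of elementary estimates, Lemmas \ref{upper} and
\ref{lower}, in which the constants do not matter.
\item Half-integer values of $\vk$ need no separate argument, and the denominators
are positive by construction.
\item The same proof covers any number of cuts, without Theta functions, and allows
the equilibrium density to have singular points.
\end{itemize}
The explicit constants of \cite{BL2} concern a single regular cut. Their values
depend on the Szeg\H o asymptotics for that cut alone, with no colony present. We
derive these in Appendix \ref{A} from the classical asymptotics of Hermite
functions. Appendix \ref{B} lowers the error to $\Oo(N^{-1})$. We do not study the
polynomials on the bands, or their Cauchy transforms, since the results on the colony
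do not require them.

Several of the ideas have a history. The use of extremal problems goes back to
Szeg\H o and Widom \cite{Wi}. Placing roots at points of equal equilibrium mass is
standard in weighted approximation \cite{To}. The linear algebra of Section
\ref{local} is close to that of the ``flat limit'' of kernel matrices and
determinantal processes \cite{BU,BTUA}. Reproducing kernels for a sum of two norms
describe planar outposts in the work of Ameur and Jahic \cite{AJ}. A Coulomb gas
argument for whether an outpost is occupied at all is given in \cite{FGSW}.

\section{General setting}

\subsection{Orthogonal polynomials and the kernel}

Fix $T>0$, $\alpha>-1$ and an integer $r$, and let $n=N+r\to\infty$. The potential
$V$ is real-analytic on $\R_+=[0,\infty)$, and $V(x)/\ln x\to\infty$ as $x\to\infty$.
Constants $C$, and those implied by $\Oo$ and $\asymp$, do not depend on $N$.

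Let $\Pn$ be the space of real polynomials of degree less than $n$, with the scalar
product $\langle p,p'\rangle=\int_{\R_+}pp'w\dd x$. The weight $w$ is given in
\eqref{weight} below. Let $p_j$ be the monic orthogonal polynomials and
$h_j=\|p_j\|^2$. The correlation functions of the $n\times n$ model are
$\det[K_n(x_i,x_j)]\prod w(x_i)$, where
\begin{equation}\label{gram}
K_n(z,z')=\sum_{j<n}\frac{p_j(z)p_j(z')}{h_j}=\sum_{i,j}(G^{-1})_{ij}\,v_i(z)v_j(z')
\end{equation}
for {\em any} basis $v_j$ of $\Pn$ with Gram matrix $G$.

\subsection{The $g$-function}

Let $\rho(x)\dd x$ be the equilibrium measure of mass $T$ for $V$ on $\R_+$, and let
$\Sigma$ be its support. We assume $0\notin\Sigma$. Put
$g(z)=\int\ln(z-y)\rho(y)\dd y$, with $0<\arg(z-y)<2\pi$. For a suitable constant
$\ell$ the {\bf effective potential} satisfies \cite{ST}
\begin{equation}
\varphi(x):=\tfrac12V(x)-\Re g(x)+\tfrac12\ell\ \ge 0\ \text{ on }\R_+,\qquad
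\varphi=0\ \text{ on }\Sigma .
\end{equation}
By \cite{DKM}, $\Sigma$ is a finite union of intervals, on which $\rho^2$ is the
restriction of a real-analytic function. We can therefore cut $\Sigma$ into finitely
many {\bf pieces} $[a',b']$ such that on each piece $\rho$ is monotone, is positive
in the interior, and vanishes at most to finite order at the ends. We write
\begin{equation}\label{Omega}
\Omega(z):=\e^{\frac NT(g(z)-\frac\ell2)},\qquad\text{so that}\qquad
\e^{-\frac NTV}=|\Omega|^{-2}\,\e^{-\frac{2N}T\varphi}\ \text{ on }\R_+ .
\end{equation}
The function $|\Omega|$ is positive and continuous on $\C$. Near the origin $\Omega$
is analytic, and it is real for real $z$.

\subsection{Local coordinate and perturbation of the potential}

The setting is that of \cite{BL2}. We assume $\varphi(x)=C_0x^\nu(1+\Oo(x))$ at the
origin, with $C_0>0$ and $\nu\ge1$, and put
\begin{equation}
\gamma=\frac1\nu,\qquad \wt C_0=\frac{2C_0}T,\qquad \ve=(\wt C_0N)^{-\gamma},\qquad
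\wt z=\Big(\frac{\varphi(z)}{C_0}\Big)^\gamma=z+\Oo(z^2),\qquad \zeta=\frac{\wt z}\ve .
\end{equation}
Thus $\zeta^\nu=2N\varphi/T$, and $1/N=\Oo(\ve)$. Let $\D$ be a fixed small
neighborhood of $0$ which is a disk in the coordinate $\wt z$, and whose closure does
not meet $\Sigma$. Let $J=\D\cap\R_+$. In the coordinate $\zeta$ this interval is
$[0,\zeta_{\max})$, with $\zeta_{\max}\asymp1/\ve$.

Fix $\vk\in\R$ and a real polynomial $f$ of degree less than $\nu$. The {\bf
perturbed potential} is
\[
\wt V=V+\frac TN\Big(f(\zeta)-2\gamma\vk\ln N-\alpha\ln\frac\zeta x\Big)\chi_J .
\]
With $\Vm(\zeta)=\zeta^\nu+f(\zeta)$ and $\wm(\zeta)=\zeta^\alpha\e^{-\Vm(\zeta)}$,
the weight is
\begin{equation}\label{weight}
w=x^\alpha\e^{-\frac NT\wt V}=
\begin{cases}
N^{2\gamma\vk}\,\Omega^{-2}\,\wm(\zeta)&\text{on }J,\\
x^\alpha|\Omega|^{-2}\e^{-\frac{2N}T\varphi}&\text{on }\R_+\setminus J .
\end{cases}
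\end{equation}
Let $P_j(\zeta)=\sum_{i\le j}P_{ji}\zeta^i$ be the monic orthogonal polynomials for
$\wm$ on $\R_+$, with squared norms $\eta_j$. Let $K$ be the least integer $\ge0$
with $\vk\le K+\frac12$, and let $\delta=\vk-K$. Then $\delta\le\frac12$ always, and
$\delta>-\frac12$ if $K\ge1$. We abbreviate $Z=1+|\zeta|$ and $Z'=1+|\zeta'|$.

\section{Changing the basis}

\subsection{Outer basis: Part I (two estimates)}

\begin{lemma}\label{upper}
On any set at positive distance from $\Sigma$, and for all $p\in\Pn$,
\[
\Big|\frac{p(z)}{\Omega(z)}\Big|\le C(1+|z|)^{r-1}
\Big(\int_\Sigma\Big|\frac p\Omega\Big|^2\dd x\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Green function of $\overline\C\setminus\Sigma$ with pole at
infinity, so that $\e^{\mathcal G}\asymp1+|z|$. The function
$\ln|p/\Omega|-(r-1)\mathcal G$ is subharmonic off $\Sigma$ and bounded above near
infinity. Hence $|p/\Omega|^{1/2}\e^{-(r-1)\mathcal G/2}$ is subharmonic on
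$\overline\C\setminus\Sigma$, and its value at $z$ is at most the integral of
$|p/\Omega|^{1/2}$ against the harmonic measure at $z$. By Harnack's inequality this
measure is at most $C$ times the harmonic measure at infinity. The density of the
latter has only inverse square root singularities, so it lies in $L^{4/3}(\Sigma)$.
H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lower}
Fix an integer $k_0\ge0$. For large $N$ there is a real polynomial $q$ of degree at
most $N-k_0$ such that $|q/\Omega|\le C$ on $\R$, and $|q/\Omega|\asymp1$ on each
compact set disjoint from $\Sigma$.
\end{lemma}

\begin{proof}
We use the following form of Koksma's inequality, which is clear on each unit
interval: the error $\sum_{j=1}^kh(j-\frac12)-\int_0^kh$ of the midpoint rule is at
most the total variation of $h$ in absolute value.

Take one piece $[a',b']$, and let $\mu$ be the restriction of $\rho\dd x$ to it,
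normalized to mass one. For an integer $k\ge1$ define $y:[0,k]\to[a',b']$ by
$k\mu([a',y(s)])=s$. Since $\rho$ is monotone, $y$ is convex or concave. Put
\[
q_k(z)=\prod_{j=1}^k\big(z-y(j-\tfrac12)\big),\qquad
X(z)=\ln|q_k(z)|-k\int\ln|z-u|\dd\mu(u).
\]
Then $X(z)$ is the error of the midpoint rule for $h(s)=\ln|z-y(s)|$. So for
$z\notin[a',b']$,
\begin{equation}\label{Xout}
|X(z)|\le\int_{a'}^{b'}\frac{\dd u}{|z-u|},\qquad\text{which for real $z$ equals }
\Big|\ln\frac{z-b'}{z-a'}\Big| .
\end{equation}
For $x=y(s_0)\in(a',b')$ write $h(s)=\ln|s-s_0|+\ln\frac{y(s)-x}{s-s_0}$. The error
for the first term is bounded above by an absolute constant, because
$\ln|u|-\int_{-1/2}^{1/2}\ln|u+v|\dd v\le C/(1+u^2)$. The second term is monotone in
$s$, by the convexity or concavity of $y$. Its variation is therefore
\[
\Big|\ln\frac{\mu([a',x])}{x-a'}-\ln\frac{\mu([x,b'])}{b'-x}\Big| .
\]
Both mean densities lie between $C^{-1}[(x-a')(b'-x)]^M$ and $C$, for some integer
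$M\ge1$. Together with \eqref{Xout}, this gives, uniformly in $k$,
\begin{equation}\label{Xin}
|(x-a')(x-b')|^M\,\e^{X(x)}\le C(1+|x|)^{2M}\qquad(x\in\R).
\end{equation}

Now choose $k=\lfloor\frac NT\int_{a'}^{b'}\rho\rfloor-2M-k_0$ on each piece. Let $q$
be $\e^{-N\ell/2T}$ times the product, over all pieces, of
$[(z-a')(z-b')]^Mq_k(z)$. Its degree is at most $N-k_0$, and
\[
\Big|\frac{q(z)}{\Omega(z)}\Big|=\prod_{\text{pieces}}|(z-a')(z-b')|^M\,\e^{X(z)}\,
\e^{-k'\int\ln|z-u|\dd\mu(u)},\qquad k'=\frac NT\int_{a'}^{b'}\rho-k .
\]
Here $2M\le k'<2M+k_0+1$, so the last factor is $\asymp(1+|z|)^{-k'}$ on $\C$. The two
claims follow from \eqref{Xin} and \eqref{Xout}.
\end{proof}

\subsection{Outer basis: Part II (orthogonalization)}

Define the {\bf outer form}
\begin{equation}
B(p,p')=\int_{\R_+\setminus J}pp'w\dd x,\qquad B(p)=B(p,p).
\end{equation}
By \eqref{weight} we have $\int_\Sigma|p/\Omega|^2\dd x\le CB(p)$, so Lemma
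\ref{upper} bounds $p/\Omega$ in terms of $B(p)$.

Orthonormalize $z^{n-1},z^{n-2},\dots,z,1$ with respect to $B$, {\em in this order},
and call the results $e_{n-1},\dots,e_0$. With a suitable choice of signs,
\begin{equation}
\frac{e_j(z)}{\Omega(z)}=d_jz^j+\Oo(z^{j+1})\quad(z\to0),\qquad d_j>0 .
\end{equation}
The polynomials divisible by $z^j$ are spanned by $e_j,\dots,e_{n-1}$. Hence $d_j$ is
the maximum of the $j$-th Taylor coefficient of $p/\Omega$ over those $p$ that are
divisible by $z^j$ and have $B(p)\le1$. Lemma \ref{upper} and Cauchy's estimate bound
this maximum from above. To bound it from below, take $p=z^jq$, with $q$ from Lemma
\ref{lower} and $k_0$ so large that $p\in\Pn$. Its Taylor coefficient is
$q(0)/\Omega(0)$, and $B(p)\le C\int_{\R_+}x^{2j+\alpha}\e^{-2\varphi/T}\dd x<\infty$.
Therefore
\begin{equation}\label{dj}
d_j\asymp1\qquad\text{for each fixed }j .
\end{equation}

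\subsection{The local basis at the hard-edge}\label{local}

For $p\in\Pn$ and $z\in\D$ put
$\phi_p(\zeta)=N^{\gamma\vk}\frac{p(z)}{\Omega(z)}\sqrt{\dd z/\dd\zeta}$. By
\eqref{weight},
\begin{equation}\label{split}
\langle p,p'\rangle=B(p,p')+\int_0^{\zeta_{\max}}\phi_p\,\phi_{p'}\,\wm\dd\zeta .
\end{equation}
As a function of $\wt z=\ve\zeta$, the quotient $\phi_p/(N^{\gamma\vk}\ve^{1/2})$ is
analytic in a fixed disk. By Lemma \ref{upper} it is bounded there by $CB(p)^{1/2}$.
Put
\begin{equation}
\sigma_j=d_jN^{\gamma\vk}\ve^{j+\frac12}\asymp\ve^{j+\frac12-\vk}.
\end{equation}
Our choice of $K$ ensures that $\sigma_K=\Oo(1)$. For fixed $j$, Schwarz's lemma and
\eqref{dj} give, throughout $\D$,
\begin{equation}\label{schwarz}
\phi_{e_j}(\zeta)=\sigma_j\big(\zeta^j+\Oo(\ve|\zeta|^{j+1})\big),\qquad
|\phi_p(\zeta)|\le C\sigma_j|\zeta|^jB(p)^{1/2}\ \text{ if $z^j$ divides $p$}.
\end{equation}
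We now change the first few basis vectors. Define
\begin{equation}
u_j=\sum_{i\le j}P_{ji}\frac{\sigma_j}{\sigma_i}\,e_i,\quad s_j=\eta_j\sigma_j^2
\quad(j\le K);\qquad\qquad u_j=e_j,\quad s_j=0\quad(j>K).
\end{equation}
For a vector $c=(c_0,\dots,c_{n-1})$ let $|c|$ be its Euclidean norm, and let
$[c]=\sum_{j\le K}\sigma_j|c_j|+\sigma_K|c|$.

\begin{proposition}\label{diag}
We have $B(u_j-e_j)=\Oo(\ve^2)$. For $p=\sum c_ju_j$ and $p'=\sum c'_ju_j$,
\begin{align}
\phi_p(\zeta)&=\sum_{j\le K}\sigma_jc_j\big(P_j(\zeta)+\Oo(\ve Z^{j+1})\big)
+\Oo(\ve\sigma_K|c|Z^{K+1}),\label{phi}\\
\langle p,p'\rangle&=\sum_j(1+s_j)c_jc'_j+\Oo(\ve)\big(|c||c'|+[c][c']\big).\label{form}
\end{align}
In particular, the Gram matrix of the basis $v_j=u_j/\sqrt{1+s_j}$ is
$\mathbf 1+\Oo(\ve)$ in operator norm.
\end{proposition}

\begin{proof}
The first claim holds because $P_{jj}=1$ and $\sigma_j/\sigma_i=\Oo(\ve)$ for $i<j$.
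Only $K+1$ vectors were changed, so $B(p,p')=\sum c_jc_j'+\Oo(\ve|c||c'|)$.

The first formula in \eqref{schwarz} gives
$\phi_{u_j}=\sigma_j(P_j+\Oo(\ve Z^{j+1}))$ for $j\le K$. The second applies to
$\sum_{j>K}c_je_j$, which is divisible by $z^{K+1}$. Since
$\sigma_{K+1}\asymp\ve\sigma_K$, this proves \eqref{phi}.

Insert \eqref{phi} into the integral in \eqref{split}. All moments of $\wm$ are
finite, and their parts beyond $\zeta_{\max}$ are $\Oo(\ve)$. So the integral equals
$\sum s_jc_jc_j'+\Oo(\ve[c][c'])$, which proves \eqref{form}. The last claim follows
because $\sigma_K=\Oo(1)$ implies $|c|^2+[c]^2\le C\sum(1+s_j)c_j^2$.
\end{proof}

\section{Kernel and roots at the hard-edge}

In the coordinate $\zeta$, the correlation functions of the eigenvalues in $J$ are
$\det[\KK_N(\zeta_i,\zeta_j)]\prod\wm(\zeta_i)$, where
\begin{equation}
\KK_N(\zeta,\zeta'):=N^{2\gamma\vk}\,\frac{K_n(z,z')}{\Omega(z)\Omega(z')}
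\sqrt{\frac{\dd z}{\dd\zeta}}\sqrt{\frac{\dd z'}{\dd\zeta'}} .
\end{equation}
The kernel of the $k\times k$ Laguerre-type model is
$\KK^{(k)}(\zeta,\zeta')=\sum_{j<k}P_j(\zeta)P_j(\zeta')/\eta_j$.

\begin{theorem}\label{main}
For every real $\vk$, uniformly for $z,z'\in\D$,
\begin{equation}\label{kernel}
\KK_N(\zeta,\zeta')=\sum_{j=0}^K\theta_j\frac{P_j(\zeta)P_j(\zeta')}{\eta_j}
+\Oo\big(N^{-\gamma}(ZZ')^{K+1}\big),
\end{equation}
where
\begin{equation}\label{theta}
\theta_j=\frac{s_j}{1+s_j},\qquad
s_j=\eta_j\,d_j^2\,\wt C_0^{-\gamma(2j+1)}N^{\gamma(2\vk-2j-1)},\qquad d_j\asymp1 .
\end{equation}
\end{theorem}

\begin{proof}
Use \eqref{gram} with the basis $v_j$ of Proposition \ref{diag}. It gives
$\KK_N(\zeta,\zeta')=\mathbf v(\zeta)^t(\mathbf 1+\Oo(\ve))\mathbf v(\zeta')$, where
$\mathbf v$ is the vector with entries $\phi_{v_j}$. By \eqref{phi}, $\mathbf v(\zeta)$
lies within Euclidean distance $\Oo(\ve Z^{K+1})$ of the vector whose entries are
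$\sqrt{\theta_j/\eta_j}\,P_j(\zeta)$ for $j\le K$, and $0$ for $j>K$.
\end{proof}

\subsection{Case $|\vk-K|\ne\frac12$}

Let $|\delta|<\frac12$. By \eqref{theta} we have $\theta_K=\Oo(N^{\gamma(2\delta-1)})$,
and $1-\theta_j=\Oo(N^{-\gamma(2\delta+1)})$ for $j<K$. Hence
$\KK_N=\KK^{(K)}+\Oo(N^{2\gamma|\delta|-\gamma})$ for bounded $\zeta,\zeta'$. There
$\dd z/\dd\zeta=\ve(1+\Oo(\ve))$, so for $K\ge1$ the Christoffel--Darboux formula
gives
\begin{equation}
K_n(z,z')=\frac{\wt C_0^{\gamma}\,\e^{\frac NT(g(z)+g(z')-\ell)}}{N^{\gamma(2\vk-1)}}
\left(\frac{P_K(\zeta)P_{K-1}(\zeta')-P_{K-1}(\zeta)P_K(\zeta')}{\eta_{K-1}(\zeta-\zeta')}
+\Oo(N^{2\gamma|\delta|-\gamma})\right).
\end{equation}
This is the main formula of \cite[\S4.1]{BL2}, with the same error. For every
$\vk<\frac12$ the colony is empty in the limit: \eqref{schwarz} with $j=0$ gives
$|\phi_p|\le C\sigma_0\|p\|$, and therefore $\KK_N=\Oo(N^{\gamma(2\vk-1)})$.

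\subsection{Case $|\vk-K|=\frac12$}

With our convention, every positive half-integer is written as $\vk=K+\frac12$. Now
$s_K\asymp1$, while $1-\theta_j=\Oo(N^{-2\gamma})$ for $j<K$. For bounded
$\zeta,\zeta'$ we obtain
\begin{equation}\label{trans}
\KK_N=\KK^{(K)}+\theta_K\frac{P_K(\zeta)P_K(\zeta')}{\eta_K}+\Oo(N^{-\gamma})
=\KK^{(K+1)}-(1-\theta_K)\frac{P_K(\zeta)P_K(\zeta')}{\eta_K}+\Oo(N^{-\gamma}).
\end{equation}
These are the two transitional kernels of \cite[\S4.2]{BL2}. A determinant is affine
in the coefficient of a rank-one perturbation. So, up to the error, the colony is the
$(K+1)\times(K+1)$ model with probability $\theta_K$, and the $K\times K$ model with
probability $1-\theta_K$.

\subsection{One cut: the constants}

From now on we assume, as in the body of \cite{BL2}, that there is one {\bf regular
cut}. This means that $\Sigma=[a,b]$, that $\rho(x)/\sqrt{(x-a)(b-x)}$ is analytic and
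positive on $[a,b]$, and that $\varphi>0$ on $(0,\infty)\setminus[a,b]$. Then $\Omega$
is analytic off $[a,b]$. We uniformize by
\[
z=c_*\Big(t+\frac1t\Big)+\frac{a+b}2,\qquad c_*=\frac{b-a}4,\qquad |t|>1,
\]
and write $\dot z=\dd z/\dd t$. The hard-edge is at
$t_0=-(\sqrt b+\sqrt a)/(\sqrt b-\sqrt a)$. The Szeg\H o function, which satisfies
$D(t)D(1/t)=z^\alpha$, and its value at the hard-edge are
\[
D(t)=\Big(\frac{\sqrt a+\sqrt b}2\Big)^\alpha\Big(1-\frac1{t_0t}\Big)^\alpha,\qquad
D_0=D(t_0)=\Big(\frac{2\sqrt{ab}}{\sqrt a+\sqrt b}\Big)^\alpha .
\]
With $\Delta=D\sqrt{2\pi\dot z}$ and $\bb(t)=(t-t_0)/(t_0t-1)$, define the Szeg\H o
kernel and its Takenaka--Malmquist basis:
\begin{equation}
S(z,z')=\frac{(tt')^r}{\Delta(t)\Delta(t')(tt'-1)},\qquad
E_j(z)=\frac{\sqrt{t_0^2-1}\,(-t)^r}{\Delta(t)(t_0t-1)}\,\bb(t)^j .
\end{equation}
Summing a geometric series, we find
\begin{equation}\label{geom}
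\sum_{j\ge k}E_j(z)E_j(z')=S(z,z')\,\bb(t)^k\bb(t')^k\qquad(k\ge0).
\end{equation}
In what follows, an error term {\em away from the cut} is uniform on sets at positive
distance from $[a,b]$, and includes a factor $(1+|z|)^{r-1}$ for each variable.

Let $K_n^B(z,z')=\sum_je_j(z)e_j(z')$ be the kernel of the outer form. Proposition
\ref{szego} shows that $K_n^B/(\Omega(z)\Omega(z'))=S+\Oo(1/N)$ away from the cut.
Subtract the terms of index less than $j$ from the left side. The coefficient of
$z'^j$ in what remains is $d_je_j(z)/\Omega(z)$, and that of $(zz')^j$ is $d_j^2$. The
same procedure recovers $E_j$ from $S$, because $E_j$ vanishes to order $j$ at the
origin, with positive leading coefficient. By induction on $j$ we get, away from the
cut,
\begin{equation}\label{ej}
\frac{e_j}\Omega=E_j+\Oo(N^{-1}),\qquad
d_j^2=\frac{t_0^{2r}}{2\pi D_0^2}\Big(\frac{b-a}{4ab}\Big)^{2j+1}+\Oo(N^{-1}).
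\end{equation}
The main term of $d_j^2$ is the squared leading coefficient of $E_j$, computed from
$(t_0^2-1)\dot z(t_0)=4ab/(b-a)$. In particular, the weight in \eqref{trans} is
$\theta_K=s_K/(1+s_K)$ with
\begin{equation}\label{sK}
s_K=\frac{\eta_K\,t_0^{2r}}{2\pi D_0^2}\Big(\frac{b-a}{4ab\,\wt C_0^{\gamma}}\Big)^{2K+1}
+\Oo(N^{-1}).
\end{equation}

\subsection{One cut: the roots}

We state the results for $p_{n-1}$. This is no restriction, since $r$ is arbitrary.

\begin{theorem}\label{poly}
{\rm(i)} Away from the cut,
\begin{equation}\label{outer}
\frac{K_n(z,z')}{\Omega(z)\Omega(z')}=S(z,z')-\sum_{j\le K}\theta_jE_j(z)E_j(z')+\Oo(N^{-\gamma}).
\end{equation}
If $\delta\ne\frac12$, then, with an error that can be replaced by $\Oo(N^{-\gamma})$
when $\vk\le0$,
\begin{equation}\label{pout}
p_{n-1}(z)\,\e^{-\frac NTg(z)}=(c_*t)^{r-1}\frac{\Delta(\infty)}{\Delta(t)}\big(t_0\bb(t)\big)^K
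+\Oo(N^{2\gamma|\delta|-\gamma}).
\end{equation}
{\rm(ii)} Let $K\ge1$. In $\D$, the function $\phi_{p_{n-1}}$ is a nonzero constant
multiple of
\begin{equation}\label{pin}
P_K(\zeta)-\Lambda P_{K-1}(\zeta)+\Oo\big(N^{-\gamma}Z^K(Z+\Lambda)\big),\qquad
\Lambda:=|t_0|\frac{\sigma_{K-1}(1+s_K)}{\sigma_K(1+s_{K-1})}\asymp N^{-2\gamma\delta}.
\end{equation}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{upper}, the vector with entries $e_j(z)/\Omega(z)$ has norm $\Oo(1)$
away from the cut, and $(u_j-e_j)/\Omega=\Oo(\ve)$ there. So \eqref{gram} and
Proposition \ref{diag} give
\[
\frac{K_n(z,z')}{\Omega(z)\Omega(z')}
=\sum_j\frac{e_j(z)e_j(z')}{(1+s_j)\,\Omega(z)\Omega(z')}+\Oo(\ve).
\]
Since $1/(1+s_j)=1-\theta_j$, formula \eqref{outer} follows from Proposition
\ref{szego} and \eqref{ej}. If $\delta\neq\frac12$, then by \eqref{geom} its right side
is $S\,\bb(t)^K\bb(t')^K$, up to the error stated in \eqref{pout}. Divide by
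$z'^{\,r-1}$ and let $z'\to\infty$. The left side becomes a multiple of
$p_{n-1}/\Omega$, and normalizing at $z=\infty$ gives \eqref{pout}.

(ii) Put $\lambda(p)=\lim_{z\to\infty}z^{1-r}p(z)/\Omega(z)$, a multiple of the
coefficient of $z^{n-1}$. The polynomial $p=\sum c_ju_j$ with
$\langle p,\cdot\,\rangle=\lambda$ is a nonzero multiple of $p_{n-1}$. Lemma
\ref{upper} bounds the norm of $\lambda$, so $|c|=\Oo(1)$. By \eqref{ej},
$\lambda(u_i)=\lambda_0t_0^{-i}+\Oo(\ve)$ for $i\le K$, where $\lambda_0\ne0$ does not
depend on $N$. Take $p'=u_i$ in \eqref{form}, and multiply by
$A_i:=\sigma_i/(1+s_i)$. Since $[c']=\Oo(\sigma_i)$ and $\sigma_iA_i=\Oo(1)$, we get
\begin{equation}\label{ci}
\sigma_ic_i=\lambda_0t_0^{-i}A_i+\Oo(\ve)\big(A_i+[c]\big)\qquad(i\le K).
\end{equation}
Here $A_K\asymp\sigma_K\asymp\ve^{\frac12-\delta}$ and
$A_{K-1}\asymp\ve^{\frac12+\delta}$, while $A_i=\Oo(\ve A_{K-1})$ for $i\le K-2$. Let
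$A=A_K+A_{K-1}$. Summing the absolute values in \eqref{ci} gives
$[c]=\Oo(A)+\Oo(\ve)[c]$, so $[c]=\Oo(A)$. Now insert \eqref{ci} into \eqref{phi}:
\[
\phi_p=\lambda_0t_0^{-K}\big(A_KP_K+t_0A_{K-1}P_{K-1}\big)
+\Oo\big(\ve AZ^K+\ve\sigma_KZ^{K+1}\big).
\]
Dividing by $\lambda_0t_0^{-K}A_K$ and recalling that $t_0<0$, we obtain \eqref{pin}.
\end{proof}

For $|\delta|<\frac12$, formula \eqref{ej} makes $\Lambda$ explicit:
\begin{equation}\label{Lambda}
\Lambda=\frac{2\pi D_0^2}{\eta_{K-1}|t_0|^{2r-1}}
\Big(\frac{4ab\,\wt C_0^\gamma}{b-a}\Big)^{2K}N^{-2\gamma\delta}
\big(1+\Oo(N^{2\gamma|\delta|-\gamma})\big).
\end{equation}
If $\delta\ne\frac12$, then \eqref{pout} and Rouch\'e's theorem on $\partial\D$ show
that $p_{n-1}$ has exactly $K$ roots in $\D$ for large $N$. The roots of $P_K$, of
$P_{K-1}$ and of $P_K-\Lambda P_{K-1}$ are simple. So Rouch\'e's theorem, applied to
\eqref{pin}, locates the roots in the coordinate $\zeta$.
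\begin{itemize}
\item $0<\delta\le\frac12$. There is one root within $\Oo(N^{-2\gamma\delta})$ of each
root of $P_K$.
\item $\delta=0$. Here $\Lambda$ has a positive limit, and the $K$ roots are within
$\Oo(N^{-\gamma})$ of those of $P_K-\Lambda P_{K-1}$.
\item $-\frac12<\delta<0$. There is one root within $\Oo(N^{-2\gamma|\delta|})$ of each
root of $P_{K-1}$. On the disk $|\zeta-\Lambda|\le\Lambda/2$, the quotient of
\eqref{pin} by $P_{K-1}$ is $\zeta-\Lambda+\Oo(1+\ve\Lambda^2)$, and $\ve\Lambda\to0$.
Hence the remaining, {\bf stray} root is at
$\zeta=\Lambda(1+\Oo(\Lambda^{-1}+\ve\Lambda))$, which tends to $+\infty$ like
$N^{2\gamma|\delta|}$.
\end{itemize}

\begin{remark}
The constants \eqref{sK} and \eqref{Lambda} agree with those of \cite[\S4]{BL2} when
$\alpha=0$; in \eqref{Lambda} one replaces $r$ by $r+1$ to pass to $p_n$. For
$\alpha\ne0$, the arXiv version of \cite{BL2} has $c_*^\alpha(1-1/t_0)^{2\alpha}$ in
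place of $D_0^2$. This appears to be a slip in the normalization and evaluation of the
Szeg\H o function. As a check, $D_0^2$ must tend to $a^\alpha$ when $b\to a$.
\end{remark}

\appendix

\section{Szeg\H o asymptotics for a regular cut}\label{A}

\begin{proposition}\label{szego}
For one regular cut, $K_n^B(z,z')/(\Omega(z)\Omega(z'))=S(z,z')+\Oo(1/N)$ away from
the cut.
\end{proposition}

Statements of this kind are well known. See \cite[Theorem 14.4]{To} and \cite{DY} for
general weights with error $o(1)$, and \cite{DKMVZ} for the Riemann--Hilbert
approach. The proof below computes one integral in two ways, which is a scalar
relative of the matching of parametrices. The change of variable to the Gaussian case
is used in \cite{Sh,BFG}, and a priori bounds replace local parametrices in \cite{Pi}.

We quote the classical asymptotics of Hermite functions. Let $H_k$ be the orthonormal
polynomials for $\e^{-Ny^2/2}$ on $\R$. Write $y=\tau+1/\tau$ with $|\tau|>1$, and let
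$\Omega_0=\tau^N\e^{-N(\tau^2-\tau^{-2})/4}$. For $m=0,-1$,
\begin{equation}\label{PR}
\begin{aligned}
\psi_m(y)&:=\e^{-Ny^2/4}H_{N+m}(y)
=\frac{\tau^m\,\Omega_0}{\sqrt{2\pi(1-\tau^{-2})}}\big(1+\Oo(N^{-1})\big),\\
\widehat\psi_m(y)&:=\e^{Ny^2/4}\int_\R\frac{H_{N+m}(s)\e^{-Ns^2/2}}{y-s}\dd s
=\frac{\sqrt{2\pi}\,\tau^{-m-1}}{\Omega_0\sqrt{1-\tau^{-2}}}\big(1+\Oo(N^{-1})\big),
\end{aligned}
\end{equation}
uniformly on compact sets disjoint from $[-2,2]$, including the boundary values on
$\R$. The first formula is that of Plancherel and Rotach. Both are leading terms of
the expansions of parabolic cylinder functions in elementary functions \cite{Ol}.

\begin{proof}[Proof of Proposition \ref{szego}]
Dividing $V$, $\rho$ and $\ell$ by $T$, we may assume $T=1$. Fix $R>1$ close to $1$.
Let $\Gamma$ be the ellipse $|t|=R$, let $I$ be the real segment inside it, and let
$\mathcal A$ be the annulus $1/R\le|t|\le R$. For a function $G$ on $\mathcal A$ write
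$G^*(t)=G(1/t)$. By Lemma \ref{upper} and the positivity of $\varphi$, the ratio of
$B(p)$ to $\int_Ip^2w\dd x$ is exponentially close to $1$, uniformly on $\Pn$. By
\eqref{gram} and Lemma \ref{upper}, we may therefore replace $K_n^B$ by the kernel of
$w$ on $I$.

{\em Step 1: a priori bounds.} Let $\Pi$ be the orthonormal polynomial of degree $N+r$
for $w$ on $I$, and let $\widehat\Pi(z)=\int_I\frac{\Pi(x)w(x)}{z-x}\dd x$. Define
$F=F_r$ and $Q$ by
\[
\frac\Pi\Omega=\frac{t^r}{\Delta}\,F,\qquad
\widehat\Pi\,\Omega=\frac{\Delta}{t^{r+1}\dot z}\,Q .
\]
Both are analytic for $|t|>R$, including infinity. We have $F(\infty)>0$, and
$F(\infty)Q(\infty)=1$ because $\Pi\widehat\Pi\sim1/z$. Lemma \ref{upper} gives
$|F|\le C$ on $\Gamma$. Take $q$ from Lemma \ref{lower}, of degree at most $N+r$. By
orthogonality, $q(z)\widehat\Pi(z)=\int_I\frac{q\Pi w}{z-x}\dd x$. Moreover
$|q|\sqrt w\le C$ on $I$, and $|q/\Omega|\asymp1$ on $\Gamma$. Hence
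\[
\int_\Gamma|Q||\dd z|\le C\int_I|\Pi|\sqrt w\int_\Gamma\frac{|\dd z|}{|z-x|}\dd x\le C
\]
by the Cauchy--Schwarz inequality, since the inner integral has only logarithmic
singularities.

{\em Step 2: change of variable.} Let $y:[a,b]\to[-2,2]$ be the increasing map that
carries $\rho$ to the semicircle law. Near each endpoint, both distribution functions
are a $\frac32$-th power times a nonvanishing analytic function, up to an additive
constant. So $y$ extends conformally to a neighborhood of $[a,b]$. For $R$ close to
$1$, it follows that $\tau$ is an analytic function of $t$ on $\mathcal A$, with
$\tau^*=1/\tau$. The only zeros of $\tau-1/\tau$ there are simple ones at $t=\pm1$.
Furthermore
\[
\e^{-NV/2}\,\Omega=\Omega_0 ,
\]
because on the upper side of the cut both sides equal $\exp(i\pi N\int_x^b\rho)$.

{\em Step 3: one integral in two ways.} Let $A$ be analytic in $z$ on and inside
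$\Gamma$. Collapsing $\Gamma$ onto $I$ gives
\begin{equation}\label{two}
\oint_\Gamma A\,\Pi\sqrt w\;\widehat\psi_m(y)\dd z
=2\pi i\int_IA\,\Pi\sqrt w\;\psi_m(y)\dd x
=\oint_\Gamma A\,\frac{\widehat\Pi}{\sqrt w}\,\psi_m(y)\dd z .
\end{equation}
The function $\chi=\sqrt{\dot z/(1-\tau^{-2})}$ is analytic and nonzero on
$\mathcal A$, and $\chi^*=\chi t/\tau$. Put
\[
G_m=\frac D{z^{\alpha/2}}\,t^{-r}\tau^m\chi,\qquad\text{so that}\qquad
G_m^*=\frac{z^{\alpha/2}}D\,t^{r+1}\tau^{-m-1}\chi .
\]
Insert \eqref{PR} and $\sqrt w=z^{\alpha/2}\Omega_0/\Omega$ into the two contour
integrals. Up to factors $1+\Oo(1/N)$, the integrands become $AFG_m^*\dd t/t$ and
$AQG_m\dd t/t$. By Step 1,
\[
\oint_{|t|=R}A\,(FG_m^*-QG_m)\frac{\dd t}t=\Oo(N^{-1})\max_\Gamma|A|\qquad(m=0,-1).
\]
Every function $G$ analytic on $\mathcal A$ equals $A_0G_0+A_{-1}G_{-1}$, where
\[
\Phi=\frac G{G_0},\qquad A_0=\frac{\tau\Phi-\Phi^*/\tau}{\tau-1/\tau},\qquad
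A_{-1}=\frac{\Phi^*-\Phi}{\tau-1/\tau}.
\]
These two coefficients are analytic on $\mathcal A$ and invariant under $*$, so they
are analytic functions of $z$. Consequently
\[
\oint_{|t|=R}(FG^*-QG)\frac{\dd t}t=\Oo(N^{-1})\max_{\mathcal A}|G| .
\]
Take $G^*(t)=s/(s-t)$ with $|s|\ge R^2$. By the residue theorem in the exterior of the
circle, the left side is $2\pi i(F(s)-Q(\infty))$. Letting $s\to\infty$ and using
$F(\infty)Q(\infty)=1$, we find $Q(\infty)=1+\Oo(1/N)$. Thus $F_r=1+\Oo(1/N)$ for
$|t|\ge R^2$, and this holds for each fixed $r$.

{\em Step 4: the kernel.} The ratio of the leading coefficients of the orthonormal
polynomials of degrees $n-1$ and $n$ is now $c_*(1+\Oo(1/N))$. Since
$z-z'=c_*(t-t')(1-1/(tt'))$, the Christoffel--Darboux formula shows that the kernel,
divided by $\Omega(z)\Omega(z')$, equals
\[
\big(1+\Oo(N^{-1})\big)\,S(z,z')\,
\frac{tF_r(t)F_{r-1}(t')-t'F_{r-1}(t)F_r(t')}{t-t'} .
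\]
The last quotient is analytic in $(1/t,1/t')$. It is $1+\Oo(1/N)$ on the torus
$|t|=R^2$, $|t'|=R^3$, and hence for $|t|\ge R^2$, $|t'|\ge R^3$ by the maximum
principle. As $R$ can be taken arbitrarily close to $1$, the proof is complete.
\end{proof}

\section{Higher order asymptotics}\label{B}

In \cite{BL2} the error is lowered by repeated Schlesinger transforms, until it
reaches the order $N^{-1}$ produced by the ends of the cut. Here it suffices to keep
$\nu-1$ more basis vectors. Let $L=K+\nu-1$, and put
\[
\mathbf E=(E_0,\dots,E_L)^t,\qquad
\boldsymbol\phi=N^{\gamma\vk}\,\mathbf E\,\sqrt{\dd z/\dd\zeta},\qquad
\mathbf M=\int_0^{\zeta_{\max}}\boldsymbol\phi\,\boldsymbol\phi^t\,\wm\dd\zeta .
\]
The matrix $\mathbf M$ is explicit and positive definite.

\begin{proposition}
For one regular cut we have, away from the cut and in $\D$ respectively,
\begin{align*}
\frac{K_n(z,z')}{\Omega(z)\Omega(z')}&=S(z,z')
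-\mathbf E(z)^t\,\mathbf M(\mathbf 1+\mathbf M)^{-1}\mathbf E(z')+\Oo(N^{-1}),\\
\KK_N(\zeta,\zeta')&=\boldsymbol\phi(\zeta)^t(\mathbf 1+\mathbf M)^{-1}\boldsymbol\phi(\zeta')
+\Oo\big(N^{-1}(ZZ')^{L+1}\big).
\end{align*}
\end{proposition}

\begin{proof}
Let $p=\sum c_je_j=\sum\wt c_ju_j$ have $\|p\|=1$, and put
$\mathbf c=(c_0,\dots,c_L)^t$. We have $|c|\le1$, and $[\wt c\,]=\Oo(1)$ by Proposition
\ref{diag}. For $j\le K$ we have $\sigma_jc_j=\sum_{i=j}^KP_{ij}\sigma_i\wt c_i$, and
for $K<j\le L$ we have $\sigma_j=\Oo(1)$. So $\sigma_jc_j=\Oo(1)$ for all $j\le L$.

By \eqref{ej} and Schwarz's lemma, $e_j/\Omega-E_j=\Oo(|z|^j/N)$ in $\D$. By
\eqref{schwarz}, the terms with $j>L$ contribute $\Oo(\sigma_{L+1}Z^{L+1})$ to
$\phi_p$, and $\sigma_{L+1}\asymp\ve^\nu\sigma_K=\Oo(1/N)$. Therefore
\[
\phi_p=\mathbf c^t\boldsymbol\phi+\Oo(Z^{L+1}/N),\qquad\text{and so}\qquad
\|p\|^2=\big(1+\Oo(N^{-1})\big)\big(|c|^2+\mathbf c^t\mathbf M\mathbf c\big)
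\]
by \eqref{split}. Invert the last form in \eqref{gram}. The first relation then gives
the formula for $\KK_N$. Proposition \ref{szego} and \eqref{ej} give the formula away
from the cut, since $\mathbf M(\mathbf 1+\mathbf M)^{-1}$ has norm at most $1$.
\end{proof}

\end{document}
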